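\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\MMSE}{MMSE}
\DeclareMathOperator{\tr}{tr}

\title{Computational thresholds for group synchronization\\ with a growing number of frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian multi-frequency synchronization of $n$ elements of an arbitrary compact group. Both the group and the total real dimension $K$ of the observed frequencies may depend on $n$. Below the spectral threshold, we prove lower bounds for detection and estimation against polynomials of degree up to $cn/K$. For finite groups, $SO(2)$ and $SO(3)$, we match the estimation bound up to a factor $O(\log^2K)$ in the degree. The number of frequencies at which low-degree phase estimation starts to beat the spectral threshold is therefore $n$, up to logarithmic factors. Earlier lower bounds covered $n^{o(1)}$ frequencies. We also show that $\sqrt n$ frequencies is the low-degree threshold for deciding whether the channels carry a common signal.
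\end{abstract}

\tableofcontents

\section{Introduction}

Group synchronization asks for unknown elements $g_1,\dots,g_n$ of a group $G$, given noisy information about the ratios $g_ig_j^{-1}$. It models the alignment of images in cryo-electron microscopy when $G=SO(3)$, and the alignment of phases when $G=SO(2)\cong U(1)$. Expanding a pairwise measurement in a Fourier series leads to one observed matrix per frequency. For phases $x\in U(1)^n$, these matrices are
\begin{equation}\label{eq:circle}
Y_\ell=\frac{\lambda}{n}x^{(\ell)}(x^{(\ell)})^*+\frac1{\sqrt n}W_\ell,\qquad \ell=1,\dots,L,
\end{equation}
where $x^{(\ell)}=(x_i^\ell)_i$ and the $W_\ell$ are independent GUE matrices. For a general compact group, the frequencies are irreducible representations.

When $\lambda>1$, the top eigenpair of one matrix detects the signal and correlates with it. Kireeva, Bandeira and Kunisky \cite{KBK} showed that a constant number of additional frequencies does not move this \emph{spectral threshold} for tests of degree $o(n^{1/3})$, when $G$ is finite or the circle. They left open other compact groups and diverging numbers of frequencies. Li \cite{Li1} observed that detection is easy as soon as $L\to\infty$, gave evidence that estimation remains hard for $L=n^{o(1)}$, and asked for the critical scale of $L$:
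\begin{center}
\emph{How many frequencies does an efficient algorithm need in order to work below the spectral threshold?}
\end{center}

We answer this question in the low-degree framework. Let $K$ be the number of real measurements per pair $\{i,j\}$. Our lower bounds hold for every compact group and every finite set of frequencies. We compare them with algorithms on three \emph{standard families}:
\begin{itemize}
\item a finite group with all its frequencies, where $K=|G|-1$;
\item the circle with frequencies $1,\dots,L$, where $K=2L$;
\item $SO(3)$ with the representations of dimensions $3,5,\dots,2L+1$, where $K=\Theta(L^3)$.
\end{itemize}
In the informal statements, all frequencies have the same fixed signal-to-noise ratio $\lambda\in(0,1)$, and constants may depend on $\lambda$. The first statement extends the main theorem of \cite{KBK}.

\begin{theorem}[Detection; informal]
For every compact group and every $D\le cn/K$, the squared norm of the degree-$D$ likelihood ratio is at most $(1-\lambda^2)^{-K/2}\exp(O(K^2/n))$. For fixed $K$ this is asymptotically exact when $D\to\infty$, and under the low-degree conjecture strong detection takes time $\exp(\tilde\Omega(n))$.
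\end{theorem}

Our principal result concerns estimation, which stays hard long after detection has become easy.

\begin{theorem}[Estimation; informal]\label{thm:informal}
For every compact group, polynomials of degree at most $cn/K$ have squared correlation $O(1/n)$ with every centered function of $g_1g_2^{-1}$.

In the standard families, with $K\le n$ larger than a constant, any prescribed constant relative error is attained by a polynomial of degree $O(\frac nK\log^2K)$ and by an algorithm of runtime $\exp(O(\frac nK\log^2K))$. For $K\ge n\log n$, the algorithm attains this error in polynomial time.
\end{theorem}

Thus for $L=n^a$ with $0<a<1$, the degree needed for estimation in \eqref{eq:circle} is $n^{1-a+o(1)}$. Li \cite{Li1} also asked whether \eqref{eq:circle} can be distinguished from the \emph{decoupled} model, in which each frequency has its own independent signal. This task has a different threshold.

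\begin{theorem}[Testing for a common signal; informal]
If $L=O(\sqrt n)$, no polynomial of degree at most $cn/L$ strongly separates \eqref{eq:circle} from the decoupled model. If $L=\omega(\sqrt n)$, a cubic polynomial does.
\end{theorem}

\subsection{Related work}

The model is due to Perry, Wein, Bandeira and Moitra \cite{PWBM1}, who showed that exhaustive search beats the spectral threshold for large finite groups. The prediction that efficient algorithms cannot do so comes from message passing \cite{PWBM2}; see also \cite{YWF}. Simulations in \cite{GZ} suggest that this prediction fails when $L$ is comparable to $n$, which is consistent with Theorem~\ref{thm:informal}. Growing $L$ and subexponential runtimes also appear in the problem list \cite{BKMR}.

Two lines of work have improved on \cite{KBK}. Kunisky \cite{Kun} raised the degree from order $n^{1/3}$ to order $n$ for fixed finite groups, so linear degree in that case is not new here. Li \cite{Li1,Li2} treated estimation over the circle with $L=n^{o(1)}$, and over $O(d)$ with $d=n^{o(1)}$. His conclusions concern general algorithms and assume a low-degree conjecture for testing. Ours are unconditional statements about polynomials. They exclude superlogarithmic degrees whenever $L=o(n/\log n)$, or $d^2=o(n/\log n)$ for $O(d)$.

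Our starting point is the cumulant bound of Schramm and Wein \cite{SW} and its analogue for two planted distributions \cite{RSWY}. Sohn and Wein \cite{SoW} used cumulants to reach the spectral threshold in the spiked Wigner model at degree $n^\delta$; see \cite{CMSW} for related results on block models with many communities. We follow these works in reducing to connected multigraphs, with paths as the leading terms. To reach degree $n/K$, we need a bound on cumulants with the right dependence on the vertex degrees. We obtain it by combining Dobrushin's induction for polymer models \cite{Dob,SS} with Robbins' orientation theorem \cite{Rob}. Our algorithm runs an exhaustive search on few vertices, in the spirit of subexponential algorithms for sparse PCA \cite{DKWB}.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Norms of vectors and tensors are Euclidean unless marked otherwise. Integrals over $G$ use the Haar probability measure. From now on, $c_0,C,C_0,C_1$ are positive absolute constants, and $C$ may change from line to line.

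\section{Low-degree polynomials for testing and estimation}

\subsection{Advantage and correlation}

For distributions $\PP,\QQ$ on a Euclidean space, put
\[
\Adv_{\le D}(\PP,\QQ)=\sup_{\deg f\le D}\frac{\E_\PP f}{\sqrt{\E_\QQ f^2}}.
\]
When $\QQ$ is pure noise, this equals the norm $\|L_n^{\le D}\|$ of the low-degree likelihood ratio. A sequence of polynomials \emph{strongly separates} $\PP$ and $\QQ$ if the difference of its two means is of larger order than both standard deviations. A bounded advantage excludes strong separation at degree $D$.

For a scalar $x$ with $\E x=0$ and $\E x^2=1$, to be estimated from $Y$, put
\[
\Corr_{\le D}(x)=\sup_{\deg f\le D}\frac{\E[xf(Y)]}{\sqrt{\E f(Y)^2}}.
\]
The least mean squared error at degree $D$ is $1-\Corr_{\le D}(x)^2$.

The low-degree conjecture reads failure at degree $D$ as a runtime lower bound $\exp(\tilde\Omega(D))$ for natural problems \cite{Hop,KWB}. Some general formulations of it are false \cite{BHJK}. None of our formal statements assumes it.

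\subsection{A common upper bound}

The next lemma combines the Gaussian bounds of \cite{SW} and \cite{RSWY}. We include its short proof.

\begin{lemma}\label{lm:dual}
Let $\theta,\theta'$ be bounded random vectors, let $x$ be square-integrable, and let $Z$ be an independent standard Gaussian vector. Set
\[
R(t)=\frac{\E[xe^{\langle t,\theta\rangle}]}{\E e^{\langle t,\theta'\rangle}},\qquad r_\alpha=\partial^\alpha R(0).
\]
Every polynomial $f$ of degree at most $D$ satisfies
\[
\big(\E[xf(\theta+Z)]\big)^2\le\E[f(\theta'+Z)^2]\sum_{|\alpha|\le D}\frac{r_\alpha^2}{\alpha!}.
\]
\end{lemma}

\begin{proof}
Differentiating $\E[xe^{\langle t,\theta\rangle}]=R(t)\,\E e^{\langle t,\theta'\rangle}$ at zero gives
$\E[xF(\theta)]=\sum_\alpha\frac{r_\alpha}{\alpha!}\E\,\partial^\alpha F(\theta')$
for every monomial $F$, and hence for every polynomial. Take $F(s)=\E f(s+Z)$. Gaussian integration by parts gives $\partial^\alpha F(s)=\E[\mathrm{He}_\alpha(Z)f(s+Z)]$, where the Hermite polynomials $\mathrm{He}_\alpha$ are orthogonal with squared norms $\alpha!$. Therefore
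\[
\E[xf(\theta+Z)]=\E\Big[f(\theta'+Z)\sum_{|\alpha|\le D}\frac{r_\alpha}{\alpha!}\mathrm{He}_\alpha(Z)\Big].
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Synchronization over compact groups: main results}

\subsection{Preliminaries on representations}

Let $G$ be a compact group. Let $\Psi$ be a finite nonempty set of nontrivial irreducible representations, no two of them isomorphic or complex conjugate. According to its type, each $\rho\in\Psi$ is realized by unitary $d_\rho\times d_\rho$ matrices over $\R$, $\mathbb C$ or $\mathbb H$. Let $\beta_\rho\in\{1,2,4\}$ be the real dimension of these scalars. Then $\rho(g)$ has $K_\rho=\beta_\rho d_\rho^2$ real coordinates.

By Schur orthogonality, the real coordinates of the functions $\sqrt{\beta_\rho d_\rho}\,\rho$, over all $\rho\in\Psi$, are centered and orthonormal in $L^2(G)$. Let $V_\rho$ be the span of those belonging to $\rho$, and let $\Pi_\rho$ be the projection onto it. The space $V_\rho$ is invariant under the substitutions $g\mapsto ag^{\pm1}a'$ with $a,a'\in G$.

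Given signal-to-noise ratios $\lambda_\rho>0$, define
\[
\lambda=\max_\rho\lambda_\rho,\qquad K=\sum_\rho K_\rho,\qquad\Lambda=\sum_\rho K_\rho\lambda_\rho^2,\qquad\Lambda_2=\sum_\rho K_\rho\lambda_\rho^4,
\]
and $\Phi(g)=\big(\lambda_\rho\sqrt{\beta_\rho d_\rho}\,\rho(g)\big)_{\rho\in\Psi}\in\R^K$. Then
\begin{equation}\label{eq:Phi}
\int\Phi=0,\qquad\int\Phi\Phi^\top=\bigoplus_\rho\lambda_\rho^2I_{K_\rho}\preceq\lambda^2I,\qquad\|\Phi(g)\|^2=\Lambda.
\end{equation}
Moreover $\langle\Phi(g),\Phi(h)\rangle=\kappa(gh^{-1})$, where $\kappa=\sum_\rho\lambda_\rho^2\beta_\rho d_\rho\operatorname{Re}\tr\rho$ is a class function invariant under inversion. Consequently
\begin{equation}\label{eq:inv}
\langle\Phi(ag^{\pm1}a'),\Phi(ah^{\pm1}a')\rangle=\kappa(gh^{-1}),
\end{equation}
with the same sign in both places. The integral operator with kernel $\kappa(gh^{-1})$ is $T=\sum_\rho\lambda_\rho^2\Pi_\rho$. It commutes with left and right translations, and $\int\kappa^2=\tr T^2=\Lambda_2$.

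\subsection{The model and the formal statements}

\begin{definition}[\cite{PWBM1,KBK}]\label{def:model}
Draw $g_1,\dots,g_n$ independently from Haar measure, and let $X_\rho$ stack $\rho(g_1),\dots,\rho(g_n)$. Under $\PP$ we observe
\[
Y_\rho=\frac{\lambda_\rho}nX_\rho X_\rho^*+\frac1{\sqrt{nd_\rho}}W_\rho,\qquad\rho\in\Psi.
\]
The $W_\rho$ are independent GOE, GUE or GSE matrices according to type. Each real component of an off-diagonal entry has variance $1/\beta_\rho$, and diagonal entries have variance $2/\beta_\rho$. Under $\QQ$ the signal is absent. Under the \emph{decoupled} law $\widetilde\PP$, each $\rho$ uses its own independent copy of $(g_1,\dots,g_n)$.
\end{definition}

The decoupled law is itself a model of this kind, over the group $G^\Psi$, with the same $\lambda$, $\Lambda$ and $\Lambda_2$.

Our lower bounds are non-asymptotic, so $G$, $\Psi$ and the $\lambda_\rho$ may depend on $n\ge2$. They hold for a sufficiently small absolute constant $c_0$ under the assumption
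\begin{equation}\label{eq:H}
0<\eps\le\tfrac12,\qquad\lambda^2\le1-\eps,\qquad1\le D\le\frac{c_0\eps^2n}{\Lambda}.
\end{equation}

\begin{theorem}[Detection]\label{thm:det}
Under \eqref{eq:H},
\begin{align}
\|L_n^{\le D}\|^2=\Adv_{\le D}(\PP,\QQ)^2&\le\exp\Big(\frac{C\Lambda\Lambda_2}{\eps^4n}\Big)\prod_\rho(1-\lambda_\rho^2)^{-K_\rho/2},\label{eq:det}\\
\Adv_{\le D}(\PP,\widetilde\PP)^2&\le\exp\Big(\frac{C\Lambda\Lambda_2}{\eps^4n}\Big).\label{eq:dec}
\end{align}
If the diagonal blocks of the $Y_\rho$ are withheld, then $\Adv_{\le D}(\PP,\QQ)^2\le\exp(C\Lambda_2/\eps^2)$.
\end{theorem}

For estimation, define $\MMSE_{\le D}=\Lambda^{-1}\inf_f\E\|f(Y)-\Phi(g_1g_2^{-1})\|^2$, where $f$ ranges over $\R^K$-valued polynomials of degree at most $D$. The zero estimator has relative error $1$.

\begin{theorem}[Estimation]\label{thm:est}
Assume \eqref{eq:H}. For every real $\psi\in L^2(G)$ with mean zero and norm one,
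\[
\Corr_{\le D}\big(\psi(g_1g_2^{-1})\big)^2\le\frac1n\sum_\rho\frac{\lambda_\rho^2}{1-\lambda_\rho^2}\|\Pi_\rho\psi\|^2+\frac{C\Lambda}{\eps^5n^2}.
\]
In particular, $\MMSE_{\le D}\ge1-C/(\eps^3n)$.
\end{theorem}

The converse depends on the size of the group at the resolution of the frequencies. Call a finite set $\mathcal C\subseteq G$ with $|\mathcal C|\ge2$ a \emph{$\delta$-net} if each $g\in G$ has some $g'\in\mathcal C$ with $\|\Phi(g)-\Phi(g')\|^2\le\delta\Lambda$.

\begin{theorem}[Upper bound]\label{thm:alg}
Let $0<\delta<1$ and let $\mathcal C$ be a $\delta$-net. Put $q=n\log|\mathcal C|/(\delta\Lambda)$ and $p=1+\lceil2q\rceil$, and assume $p\le n$.
\begin{enumerate}
\item[(a)] A search over $|\mathcal C|^p$ candidates estimates $\Phi(g_1g_2^{-1})$ with mean squared error at most $16\delta\Lambda$. Each candidate costs $O(p^2)$ evaluations of $\Phi$ and $O(p^2K)$ arithmetic operations.
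\item[(b)] If $q\ge1$ and $D\ge Cn\log^2|\mathcal C|/(\delta^2\Lambda)$, then $\MMSE_{\le D}\le54\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
A finite group is a net for itself. For the circle and $SO(3)$, the $\ell$-th representation sends a rotation by angle $\varphi$ to a matrix with eigenvalues of the form $e^{ij\varphi}$, $|j|\le\ell$. Hence $\|\Phi(g)-\Phi(g')\|^2\le\Lambda L^2\varphi^2$ when $g'g^{-1}$ has angle $\varphi$. This gives nets of size $O(L/\sqrt\delta)$ and $O((L/\sqrt\delta)^3)$, respectively. In the standard families we thus have $\log|\mathcal C|=O(\log(2K/\delta))$ and $\Lambda=\lambda^2K$, and Theorem~\ref{thm:informal} follows from Theorems~\ref{thm:est} and~\ref{thm:alg}.
\end{remark}

The constants and thresholds in the lower bounds are sharp in the following senses. The proof is in Appendix~\ref{app}.

\begin{proposition}\label{prop:sharp}
Let $n\to\infty$ with $\eps$ fixed.
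\begin{enumerate}
\item[(a)] Fix $G$, $\Psi$ and the $\lambda_\rho$, and let $D\to\infty$. Under \eqref{eq:H}, $\|L_n^{\le D}\|^2\to\prod_\rho(1-\lambda_\rho^2)^{-K_\rho/2}$. If instead $\lambda\ge1$, then $\|L_n^{\le D}\|\to\infty$.
\item[(b)] Fix $G$, one $\rho\in\Psi$, its ratio $\lambda_\rho$, and a unit vector $\psi\in V_\rho$. The other frequencies may vary with $n$. If $D\to\infty$ under \eqref{eq:H}, then $n\Corr_{\le D}(\psi(g_1g_2^{-1}))^2\to\lambda_\rho^2/(1-\lambda_\rho^2)$.
\item[(c)] If $\Lambda\to\infty$, a linear polynomial strongly separates $\PP$ and $\QQ$. If $\lambda\le1$ and $\Lambda_2\to\infty$, a quadratic polynomial in the off-diagonal blocks does so.
\item[(d)] In \eqref{eq:circle}, with $\lambda>0$ fixed and $L=\omega(\sqrt n)$, a cubic polynomial strongly separates $\PP$ and $\widetilde\PP$.
\end{enumerate}
\end{proposition}

By (b), the other frequencies do not improve the correlation even by a constant factor. By (a), the endpoint $\lambda=1$ has to be excluded. It is included in the statements of \cite{KBK}, but the proofs there use $\lambda<1$.

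\subsection{Vector form of the model}\label{sec:vector}

For a pair $e=\{i<j\}$, write $h_e=g_ig_j^{-1}$ and $\Phi_e=\Phi(h_e)$. Multiply the $(i,j)$ block of $Y_\rho$ by $\sqrt{n\beta_\rho d_\rho}$ and collect the frequencies. This gives
\begin{equation}\label{eq:vector}
Y_e=\theta_e+Z_e\in\R^K,\qquad\theta_e=n^{-1/2}\Phi_e,
\end{equation}
with independent standard Gaussian vectors $Z_e$.

The diagonal blocks do not depend on the $g_i$. Each of the $nd_\rho$ diagonal entries of $Y_\rho$ has mean $\lambda_\rho/n$ and variance $2/(\beta_\rho nd_\rho)$. After rescaling, the diagonal blocks therefore form a standard Gaussian vector shifted by a deterministic $\mu$ with $\|\mu\|^2=\Lambda/2$.

\section{Synchronization over compact groups: proofs of the lower bounds}

\paragraph{Proof outline}
We write the bound of Lemma~\ref{lm:dual} as a sum over multigraphs. Cycles and paths give the main terms, and Lemma~\ref{lm:main} bounds the rest. Its proof has three steps. First, each independent cycle of a multigraph costs a factor $\Lambda$ in the squared moment (Lemma~\ref{lm:moments}). Second, dividing by the denominator of $R$ costs roughly $\prod_u\Delta_u!$ in the squared norm, where the $\Delta_u$ are the degrees of the branching vertices (Lemma~\ref{lm:inverse}). Third, this product cancels against the same factorials in the number of multigraphs with prescribed degrees.

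\subsection{Multigraph expression of the low-degree bound}

We apply Lemma~\ref{lm:dual}, with $\theta$ as in \eqref{eq:vector}, in three cases:
\begin{enumerate}
\item[(I)] $x=1$ and $\theta'=0$;
\item[(II)] $x=1$ and $\theta'$ is the decoupled signal;
\item[(III)] $x=\psi(g_1g_2^{-1})$ and $\theta'=\theta$.
\end{enumerate}
The diagonal blocks cancel from $R$ in (II) and (III). In (I) they multiply $R$ by $e^{\langle t_0,\mu\rangle}$, with new variables $t_0$, and so multiply the bound by at most $e^{\|\mu\|^2}=e^{\Lambda/2}$. We set them aside until Section~\ref{sec:end}.

A \emph{multigraph} $H=(e_1,\dots,e_d)$ is a sequence of pairs from $[n]$, and $|H|=d$. Its vertices are the endpoints of these pairs. Repeated pairs are distinct edges, and $A\subseteq H$ denotes a set of edges. Define the tensors
\[
N_A=\E\Big[x\bigotimes_{e\in A}\Phi_e\Big],\qquad M_A=\E\bigotimes_{e\in A}\sqrt n\,\theta'_e,\qquad r_A=n^{|A|/2}\Big(\bigotimes_{e\in A}\nabla_{t_e}\Big)R(0).
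\]
Tensor factors are always indexed by edges, so their order plays no role. Since $\sum_{|\alpha|=d}r_\alpha^2/\alpha!=\|\nabla^dR(0)\|^2/d!$, the sum in Lemma~\ref{lm:dual} equals
\begin{equation}\label{eq:sum}
\sum_{|H|\le D}\frac{\|r_H\|^2}{|H|!\,n^{|H|}}.
\end{equation}

In cases (I) and (II), put $\tau=0$. In case (III), put $\tau=1$ and call the vertices $1,2$ \emph{roots}. A nonempty $H$ is \emph{admissible} if it is connected, contains the roots, and has degree at least $2$ at every other vertex. Suppose it has $d$ edges and $v$ non-root vertices, of which $s$ have degree at least $3$. Its \emph{excess} is $k=d-v-\tau$. Summing degrees gives $2d\ge2v+s+2\tau$, so
\begin{equation}\label{eq:s}
0\le s\le2k.
\end{equation}
Excess zero means that $H$ is a cycle, possibly of length two, if $\tau=0$. It means that $H$ is a path from $1$ to $2$ if $\tau=1$.

\begin{lemma}\label{lm:main}
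Under \eqref{eq:H}, admissible multigraphs of positive excess contribute to \eqref{eq:sum} at most $C\Lambda\Lambda_2/(\eps^4n)$ in cases (I) and (II), and at most $C\Lambda/(\eps^5n^2)$ in case (III).
\end{lemma}

The next three subsections prove this lemma.

\subsection{Moment tensors}

Let $b(A)$ be the number of edges of $A$ outside a spanning forest, and put
\[
\sigma(A)=\lambda^{2(|A|-b(A))}\Lambda^{b(A)}.
\]
The size of a spanning forest is subadditive, and $\Lambda\ge\lambda^2$. Hence
\begin{equation}\label{eq:super}
\sigma(A)\sigma(B)\le\sigma(A\cup B)\qquad\text{for disjoint edge sets }A,B.
\end{equation}

\begin{lemma}\label{lm:moments}
The following statements hold.
\begin{enumerate}
\item[(a)] $M_A=0$ if $A$ has a bridge. $N_A=0$ if $A$ has a non-root vertex of degree one. In case (III), $N_A=0$ unless $A$ connects the roots.
\item[(b)] $\|M_A\|^2$ and $\|N_A\|^2$ are at most $\sigma(A)$.
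\item[(c)] In cases (I) and (II), both are at most $\frac{\Lambda_2}{\lambda^2\Lambda}\sigma(A)$ when $A\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonempty $A$, the tensor $M_A$ is either zero or the moment $\E\bigotimes_{e\in A}\Phi_e$ of a model with the same $\lambda,\Lambda,\Lambda_2$. It therefore suffices to study $\E[x\bigotimes_{e\in A}\Phi_e]$, with $x=1$ allowed.

(a) For a vertex set $U$, replace $g_i$ by $g_ih$ for all $i\in U$, where $h$ is an independent Haar element. This preserves the law of the signal and changes $h_e$ only for pairs that leave $U$. Take $U$ to be one side of the bridge, the vertex of degree one, or the component of vertex $1$, respectively. In each case exactly one factor depends on $h$, and its average over $h$ is zero.

(b) For random vectors $\xi,\eta$, Cauchy--Schwarz applied to each coordinate of $\eta$ gives
\begin{equation}\label{eq:bessel}
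\|\E[\xi\otimes\eta]\|^2\le\|\E\xi\xi^\top\|_{\mathrm{op}}\,\E\|\eta\|^2.
\end{equation}
Let $F$ be a spanning forest of $A$. Removing leaves one at a time shows that the $h_e$, $e\in F$, are independent and Haar distributed. Take $\xi=\bigotimes_{e\in F}\Phi_e$ and $\eta=x\bigotimes_{e\in A\setminus F}\Phi_e$. By \eqref{eq:Phi}, the two factors in \eqref{eq:bessel} are at most $\lambda^{2|F|}$ and $\Lambda^{b(A)}$.

(c) By (a), we may assume that $A$ is not a forest. Choose $e'\in A\setminus F$ and an edge $e\in F$ on the cycle that $e'$ closes. Condition on $h_f$ for all $f\in F\setminus\{e\}$. Then $h_e=h$ is Haar distributed, and $h_{e'}=ah^{\pm1}a'$ with $a,a'$ fixed.

The second moment matrix of $\Phi(h)\otimes\Phi(ah^{\pm1}a')$ has the same nonzero eigenvalues as the integral operator given by its Gram kernel. By \eqref{eq:inv}, that kernel is $\kappa(hh'^{-1})^2$. It is nonnegative and symmetric with row integrals $\Lambda_2$, so the operator has norm at most $\Lambda_2$.

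Averaging over the conditioning, $\xi=\bigotimes_{f\in F\cup\{e'\}}\Phi_f$ satisfies $\|\E\xi\xi^\top\|_{\mathrm{op}}\le\Lambda_2\lambda^{2(|F|-1)}$. Apply \eqref{eq:bessel} with $\eta$ the product over the remaining $b(A)-1$ edges.
\end{proof}

\subsection{Inverting the moment generating function}

Let $\Gamma$ be a finite multigraph, here with loops allowed. Write $V(\Gamma)$ for its vertex set and $\Delta_u\ge1$ for its degrees, a loop counting twice. A \emph{polymer} is a nonempty, connected, bridgeless set $\gamma$ of edges. In commuting variables $z_\gamma$, define
\[
\Xi_\Gamma(z)=\sum_{\substack{\pi\text{ a set of pairwise}\\\text{vertex-disjoint polymers}}}\ \prod_{\gamma\in\pi}z_\gamma.
\]
Let $\mathcal P(\Gamma)$ be the collection of sets of pairwise \emph{edge}-disjoint polymers, including the empty set. For $\pi\in\mathcal P(\Gamma)$, let $c_\pi$ be the coefficient of $\prod_{\gamma\in\pi}z_\gamma$ in the formal power series $1/\Xi_\Gamma$.

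\begin{lemma}\label{lm:expand}
For every $H$,
\begin{equation}\label{eq:expand}
r_H=\sum_{\pi\in\mathcal P(H)}c_\pi\,N_{H\setminus\bigcup\pi}\otimes\bigotimes_{\gamma\in\pi}M_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Families of tensors $(y_A)_{A\subseteq H}$ form a commutative algebra under $(y*y')_A=\sum_{B\subseteq A}y_B\otimes y'_{A\setminus B}$. The Leibniz rule says that $N=r*M$. Regard $M_\gamma$ as the family supported on the single set $\gamma$. A product of such elements vanishes unless the polymers are edge-disjoint. Hence $z_\gamma\mapsto M_\gamma$ defines a homomorphism on formal power series.

By independence, $M_A$ factors over the components of $A$. By Lemma~\ref{lm:moments}(a), it vanishes unless all of them are polymers. The homomorphism therefore sends $\Xi_H$ to $M$, and $1/\Xi_H$ to the inverse of $M$. Multiplying this inverse by $N$ gives \eqref{eq:expand}.
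\end{proof}

The following is our main combinatorial estimate. The factor $\frac12$ in its exponent is what allows degrees of order $n/\Lambda$.

\begin{lemma}\label{lm:inverse}
If $\Gamma$ has $m$ edges, then
\[
\sum_{\pi\in\mathcal P(\Gamma)}|c_\pi|\le2^{|V(\Gamma)|}\,6^m\prod_{u}\Delta_u^{\Delta_u/2}.
\]
\end{lemma}

To prove it, we first count polymers with the weight $w(\gamma)=\prod_{\{u,u'\}\in\gamma}(\Delta_u\Delta_{u'})^{-1/2}$.

\begin{lemma}\label{lm:robbins}
For every vertex $u_1$ and every $\ell\ge1$, the polymers with $\ell$ edges that contain $u_1$ have total weight at most $2^{\ell-1}$.
\end{lemma}

\begin{proof}
Robbins' theorem \cite{Rob} states that every connected bridgeless multigraph has a strongly connected orientation; loops may be oriented arbitrarily. The reverse orientation is also strongly connected. The weight $w(\gamma)$ is the geometric mean of $\prod_{e\in\gamma}\Delta_{\mathrm{tail}(e)}^{-1}$ and $\prod_{e\in\gamma}\Delta_{\mathrm{head}(e)}^{-1}$. So we can fix, for each $\gamma$, a strongly connected orientation with
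\[
w(\gamma)\le\prod_{e\in\gamma}\Delta_{\mathrm{tail}(e)}^{-1}.
\]

Explore $\gamma$ using a list of vertices that begins with $u_1$. At step $i$, record the set $O_i$ of edges of $\gamma$ with tail $u_i$, and append their unlisted endpoints to the list in a fixed order. By strong connectivity, every vertex of $\gamma$ is listed and every $O_i$ is nonempty. Thus $(O_1,\dots,O_j)$ partitions $\gamma$, and the sizes $o_i=|O_i|$ form a composition of $\ell$.

Fix this composition. The sets $O_1,\dots,O_{i-1}$ determine $u_i$. Given them, there are at most $\Delta_{u_i}^{o_i}$ choices of $O_i$, and each contributes the factor $\Delta_{u_i}^{-o_i}$. Summing over $O_j,O_{j-1},\dots,O_1$ in turn gives at most $1$. There are $2^{\ell-1}$ compositions of $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:inverse}]
We run Dobrushin's induction \cite{Dob,SS} in a norm on power series. Let $\|y\|_*$ be obtained from $y$ by taking absolute values of all coefficients and setting $z_\gamma=6^{-|\gamma|}w(\gamma)$. This norm is submultiplicative. For $U\subseteq V(\Gamma)$, let $\Xi_U$ be the part of $\Xi_\Gamma$ that uses only polymers with all vertices in $U$. We claim that
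\begin{equation}\label{eq:ratio}
\|\Xi_{U\setminus\{u\}}/\Xi_U\|_*\le2\qquad\text{for all }u\in U.
\end{equation}
We use induction on $|U|$. Separating the polymer through $u$, if there is one, gives
\[
\frac{\Xi_U}{\Xi_{U\setminus\{u\}}}=1+y,\qquad y=\sum_{\gamma:\ u\in V(\gamma)\subseteq U}z_\gamma\frac{\Xi_{U\setminus V(\gamma)}}{\Xi_{U\setminus\{u\}}}.
\]
The last ratio telescopes into $|V(\gamma)|-1\le|\gamma|-1$ ratios of the form \eqref{eq:ratio} on smaller sets. There are none when $|U|=1$. By Lemma~\ref{lm:robbins},
\[
\|y\|_*\le\sum_{\ell\ge1}6^{-\ell}\,2^{\ell-1}\,2^{\ell-1}=\frac12.
\]
The geometric series for $(1+y)^{-1}$ now proves \eqref{eq:ratio}.

Telescoping once more gives $\|1/\Xi_\Gamma\|_*\le2^{|V(\Gamma)|}$. Each $\pi\in\mathcal P(\Gamma)$ uses every edge at most once, so its monomial has weight at least $6^{-m}\prod_u\Delta_u^{-\Delta_u/2}$. The lemma follows.
\end{proof}

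\subsection{Combinatorial analysis}

\begin{proof}[Proof of Lemma~\ref{lm:main}]
Let $H$ be admissible with parameters $d,v,s$ and $k\ge1$.

\emph{Suppressing vertices of degree two.} Let $S$ consist of the roots and the $s$ other vertices of degree at least $3$. It is nonempty, because $H$ is not a cycle. The edges of $H$ split into \emph{threads}: paths, possibly closed, with ends in $S$ and interior vertices outside $S$. Replacing each thread by one edge gives a multigraph $\Gamma$ on $S$ with the same degrees and with $m=d-(v-s)$ edges. By \eqref{eq:s},
\begin{equation}\label{eq:kernel}
m=k+\tau+s\le4k,\qquad|S|=s+2\tau\le4k,\qquad\sum_{u\in S}\Delta_u=2m.
\end{equation}
A polymer of $H$ has no vertex of degree one, so it is a union of threads. The polymers of $H$ and $\Gamma$ thus correspond bijectively, in a way that preserves vertex-disjointness and edge-disjointness. Hence $H$ and $\Gamma$ have the same coefficients $c_\pi$. Lemma~\ref{lm:inverse} and the inequality $\Delta^\Delta\le e^\Delta\Delta!$ give
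\[
\Big(\sum_{\pi\in\mathcal P(H)}|c_\pi|\Big)^2\le4^{|S|}(36e^2)^m\prod_{u\in S}\Delta_u!\le C_1^k\prod_{u\in S}\Delta_u!.
\]

\emph{Bounding one multigraph.} We have $b(H)=k+1-\tau$. By Lemma~\ref{lm:moments}(b) and \eqref{eq:super}, each tensor product in \eqref{eq:expand} has squared norm at most $\sigma(H)$. For $\tau=1$ this equals $\lambda^{2(v+1)}\Lambda^k$. For $\tau=0$ we have $v\ge2$, and applying Lemma~\ref{lm:moments}(c) to one nonempty factor improves the bound to $\Lambda_2\lambda^{2(v-2)}\Lambda^k$. Put $B_0=4\Lambda_2$ and $B_1=1$. Since $\eps\le\frac12$, in both cases
\begin{equation}\label{eq:one}
\|r_H\|^2\le B_\tau(1-\eps)^v(C_1\Lambda)^k\prod_{u\in S}\Delta_u!.
\end{equation}

\emph{Counting multigraphs.} Fix $v,k,s$. There are at most $\frac{n^v}{v!}\binom vs$ choices of the vertex set and of $S$. By \eqref{eq:kernel}, there are at most $4^m$ choices of the degrees on $S$.

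Now fix all degrees. Orienting the edges of $H$ in any of $2^d$ ways produces a word of length $2d$ in which each vertex $u$ appears $\Delta_u$ times. The word determines $H$ and the orientation. The number of $H$ with these degrees is therefore at most
\[
\frac{(2d)!}{2^d\,2^{v-s}\prod_{u\in S}\Delta_u!}\le\frac{2^m(d!)^2}{\prod_{u\in S}\Delta_u!}.
\]
The factorials of the degrees cancel those in \eqref{eq:one}. Also $d!/v!\le d^{k+\tau}$ and $n^{v-d}=n^{-k-\tau}$. With $C_0=8^4C_1$, the contribution of the triple $(v,k,s)$ to \eqref{eq:sum} is at most
\[
B_\tau(1-\eps)^v\binom vs\Big(\frac dn\Big)^\tau\Big(\frac{C_0\Lambda d}n\Big)^k.
\]

\emph{Summing.} The binomial theorem gives $\sum_{s\le2k}\binom vs\le(2/\eps)^{2k}(1+\eps/2)^v$. Moreover $(1-\eps)(1+\eps/2)\le1-\eps/2$. Choose $c_0=1/(8C_0)$, so that $4C_0\Lambda d/(\eps^2n)\le\frac12$ whenever $d\le D$. The total contribution is at most
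\begin{align*}
&B_\tau\sum_{\substack{v\ge0,\ k\ge1\\d=v+k+\tau\le D}}\Big(1-\frac\eps2\Big)^v\Big(\frac dn\Big)^\tau\Big(\frac{4C_0\Lambda d}{\eps^2n}\Big)^k\\
&\qquad\le\frac{4C_0B_\tau\Lambda}{\eps^2n^{1+\tau}}\sum_{v\ge0,\ k\ge1}\Big(1-\frac\eps2\Big)^v(v+k+1)^{1+\tau}2^{1-k}\le\frac{CB_\tau\Lambda}{\eps^{4+\tau}n^{1+\tau}}.\qedhere
\end{align*}
\end{proof}

\subsection{Cycles and paths}\label{sec:end}

Two observations reduce \eqref{eq:sum} to admissible multigraphs.

First, $r_H=0$ if $H$ has a non-root vertex of degree one. Its edge lies in no polymer, so every factor $N_{H\setminus\bigcup\pi}$ in \eqref{eq:expand} vanishes by Lemma~\ref{lm:moments}(a). By the same lemma, in case (III) we have $r_H=0$ unless $H$ connects the roots.

Second, suppose that $H$ is a vertex-disjoint union of nonempty $H_1$ and $H_2$, and that $H_2$ contains no root. Set $t_e=0$ for pairs outside $H$. By independence, the numerator and denominator of $R$ both factor. In cases (I) and (II) this gives $r_H=r_{H_1}\otimes r_{H_2}$. In case (III) the factors belonging to $H_2$ cancel, so $r_H=0$.

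\begin{proof}[Proof of Theorem~\ref{thm:det}]
A multigraph with $j$ components, listed in any of $j!$ orders, is specified by $j$ connected multigraphs and one of $d!/(d_1!\cdots d_j!)$ interleavings of their edges. Hence \eqref{eq:sum} is at most $e^\Sigma$, where $\Sigma$ is the contribution of the admissible multigraphs. By Lemma~\ref{lm:main}, only cycles remain to be treated.

Let $H$ be a cycle of length $d\ge2$. Its only polymer is $H$ itself, so $r_H=N_H-M_H$.

In case (II), split both tensors into blocks by assigning a frequency to each edge. Suppose two edges at a vertex $u$ receive frequencies $\rho\ne\rho'$. As functions of the group element at $u$, their coordinates lie in the orthogonal spaces $V_\rho$ and $V_{\rho'}$. Such a block vanishes in both models. The remaining blocks involve one frequency and agree in the two models. Thus $r_H=0$, which proves \eqref{eq:dec}.

In case (I), $r_H=N_H$. Let $g'$ be an independent copy of $g$, and put $u_i=g_i'^{-1}g_i$. These are independent Haar elements, and
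\begin{equation}\label{eq:overlap}
\langle\Phi(g_ig_j^{-1}),\Phi(g'_ig_j'^{-1})\rangle=\kappa(u_iu_j^{-1}).
\end{equation}
Therefore $\|N_H\|^2=\E\prod_{\{i,j\}\in H}\kappa(u_iu_j^{-1})=\tr T^d$. At most $d!\,n^d/(2d)$ sequences form a cycle of length $d$, so cycles contribute at most
\[
\sum_{d\ge2}\frac{\tr T^d}{2d}=-\frac12\sum_\rho K_\rho\log(1-\lambda_\rho^2)-\frac\Lambda2.
\]
Restoring the factor $e^{\Lambda/2}$ from the diagonal blocks gives \eqref{eq:det}. Without the diagonal blocks, note that the last display is at most $\Lambda_2/(4\eps)$, and that $\Lambda/n\le c_0\eps^2$ by \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Only admissible multigraphs contribute to \eqref{eq:sum}. By Lemma~\ref{lm:main}, it remains to treat a path $H$ from $1$ to $2$ with $d$ edges. It has no polymers, so $r_H=N_H$.

Let $h_1,\dots,h_d$ be the successive ratios along the path. They are independent Haar elements with product $g_1g_2^{-1}$. Put $\tilde\psi(h_1,\dots,h_d)=\psi(h_1\cdots h_d)$. By \eqref{eq:inv}, and because $T$ commutes with translations,
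\begin{equation}\label{eq:path}
\|N_H\|^2=\langle\tilde\psi,T^{\otimes d}\tilde\psi\rangle=\langle\psi,T^d\psi\rangle=\sum_\rho\lambda_\rho^{2d}\|\Pi_\rho\psi\|^2.
\end{equation}
At most $d!\,n^{d-1}$ sequences form such a path. Summing over $d\ge1$ proves the bound on the correlation.

By \eqref{eq:H}, that bound is at most $C/(\eps^3n)$. Applying it to each normalized coordinate of $\Phi$ gives the statement on $\MMSE_{\le D}$.
\end{proof}

\section{Synchronization over compact groups: proof of the upper bound}

We combine the usual analysis of least squares over a finite set with a truncation of the Hermite expansion.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Keep only the pairs inside $[p]$. The signal $\theta$ on these pairs has squared norm $\mathcal E=\binom p2\Lambda/n$. The choice of $p$ gives $p\log|\mathcal C|\le\delta\mathcal E$. Let $\Theta$ be the set of signals generated by $\mathcal C^p$. By \eqref{eq:inv} and the triangle inequality, rounding each $g_i$ to the net gives $\theta^\circ\in\Theta$ with $\|\theta^\circ-\theta\|^2\le4\delta\mathcal E$.

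\emph{Least squares.} Let $a\in\{1,\frac12\}$ and suppose we observe $y=a\theta+Z$. Let $\hat\theta$ minimize $\|y-a\vartheta\|$ over $\vartheta\in\Theta$, with ties broken uniformly at random. Write $\xi_\vartheta=a(\vartheta-\theta)$. Comparing $\hat\theta$ with $\theta^\circ$ gives
\[
\tfrac12\|\xi_{\hat\theta}\|^2\le\|\xi_{\theta^\circ}\|^2-2\langle Z,\xi_{\theta^\circ}\rangle+\max_{\vartheta\in\Theta}\big(2\langle Z,\xi_\vartheta\rangle-\tfrac12\|\xi_\vartheta\|^2\big).
\]
Given $\theta$, each variable $X$ in the maximum satisfies $\E e^{X/4}=1$. By Jensen's inequality, the maximum has mean at most $4\log|\Theta|\le4\delta\mathcal E$. Hence $\E\|\hat\theta-\theta\|^2\le8(1+a^{-2})\delta\mathcal E$.

The procedure and the model are symmetric under relabeling $[p]$, so every pair has the same expected error. Let $F_a(y)$ be the average of $\sqrt n\,\hat\theta_{\{1,2\}}$ over the ties. Then $\|F_a\|^2\le\Lambda$ everywhere, and
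\begin{equation}\label{eq:ls}
\E\|F_a(a\theta+Z)-\Phi(g_1g_2^{-1})\|^2\le8(1+a^{-2})\delta\Lambda.
\end{equation}
Taking $a=1$ proves (a).

\emph{Passing to a polynomial.} Let $U_tF(y)=\E F(ty+\sqrt{1-t^2}Z')$, with $Z'$ standard Gaussian. This operator multiplies the Hermite component of degree $j$ by $t^j$. Put $F=F_{1/2}$. By \eqref{eq:ls} and Jensen's inequality, the estimator $U_{1/2}F(\theta+Z)$ has mean squared error at most $40\delta\Lambda$.

Write $U_{1/2}F=f+\zeta$, where $f$ is the Hermite truncation at degree $D$. Nelson's inequality \cite{Nel} states that $\|U_{1/\sqrt3}h\|_{L^4(\QQ)}\le\|h\|_{L^2(\QQ)}$ for the standard Gaussian measure $\QQ$. For each coordinate $i$, it gives
\[
\|\zeta_i\|_{L^4(\QQ)}^2\le(3/4)^D\|F_i\|_{L^2(\QQ)}^2.
\]
On the retained pairs, $\|d\PP/d\QQ\|_{L^2(\QQ)}^2=\E e^{\langle\theta,\theta^*\rangle}\le e^{\mathcal E}$, where $\theta^*$ is an independent copy of $\theta$. By Cauchy--Schwarz,
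\[
\E_\PP\|\zeta\|^2\le e^{\mathcal E/2}(3/4)^D\Lambda.
\]
This is at most $\delta\Lambda$ once $D\ge(\mathcal E/2+\log(1/\delta))/\log(4/3)$. If $q\ge1$, then $\mathcal E\le6q^2\Lambda/n=6q\log|\mathcal C|/\delta$. So it suffices that $D\ge Cq\log|\mathcal C|/\delta$, which is the assumption in (b). The error of $f$ is then at most $(\sqrt{40}+1)^2\delta\Lambda\le54\delta\Lambda$.
\end{proof}

\section{Future directions}

\paragraph{Logarithmic factors}
In the standard families, our bounds on the degree differ by a factor of order $\log^2K$. In particular, for $K=\Theta(n)$ our algorithm takes quasi-polynomial time, and we do not know whether polynomial time suffices.

\paragraph{Groups of large dimension}
The lower bounds hold for all compact groups, but Theorem~\ref{thm:alg} matches them only when the group has a small net. For the defining representation of $O(d)$ with $d$ growing, we do not know whether $n/d^2$ is the right degree.

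\appendix
\section{Omitted proofs of sharpness}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) In a Gaussian additive model, $\|L_n^{\le D}\|^2=\sum_{d\le D}\E S_n^d/d!$, where $S_n$ is the inner product of two independent signals \cite[Theorem~2.6]{KWB}. Including the diagonal blocks and using \eqref{eq:overlap},
\[
S_n=\frac\Lambda2+\frac1n\sum_{i<j}\kappa(u_iu_j^{-1})=\frac1{2n}\Big\|\sum_i\Phi(u_i)\Big\|^2\ge0.
\]
By the central limit theorem, $S_n$ converges in law to $S=\frac12\sum_\rho\lambda_\rho^2\chi^2_{K_\rho}$, with independent chi-squared variables. Fatou's lemma gives $\liminf\|L_n^{\le D}\|^2\ge\E e^S$. This is the stated product if $\lambda<1$, and is infinite otherwise. The matching upper bound is \eqref{eq:det}.

(b) Since $D\to\infty$, assumption \eqref{eq:H} forces $\Lambda=o(n)$. Theorem~\ref{thm:est} then gives the upper bound. For the lower bound, discard all frequencies except $\rho$ and use self-avoiding walks, as in \cite{HS}. Fix $\ell$ and let
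\[
f=\sum_Pn^{-|P|/2}\Big\langle N_P,\bigotimes_{e\in P}Y_e\Big\rangle,
\]
where $P$ ranges over the edge sets of paths from $1$ to $2$ of length at most $\ell$. By \eqref{eq:path},
\[
\E[xf]=a_n:=\sum_Pn^{-|P|}\|N_P\|^2=\frac{1+o(1)}n\sum_{d=1}^\ell\lambda_\rho^{2d}.
\]
Expand $Y_e=\theta_e+Z_e$, and let $f_A$ collect the terms that take the noise on exactly the edges of $A$. The $f_A$ are orthogonal. Those for which $A$ is a whole path from $1$ to $2$ contribute $a_n$ to $\E f^2$.

Any other $A$ is a proper subset of a path, so it has $j\ge|A|$ non-root vertices. It lies in $O(n^{d-1-j})$ paths of length $d$, and each contributes $O(n^{-d+|A|/2})$ to the $L^2$ norm of $f_A$. Thus $\E f_A^2=O(n^{|A|-2-2j})$. There are $O(n^j)$ such sets for each $j$, so $\E f^2=a_n+O(n^{-2})$. Hence $\Corr_{\le D}^2\ge(1-o(1))a_n$. Now let $\ell\to\infty$.

(c) The component of the rescaled diagonal blocks along $\mu$ is $\mathcal N(0,1)$ under $\QQ$ and $\mathcal N(\sqrt{\Lambda/2},1)$ under $\PP$. For the second claim, use a weighted form of the Frobenius norm test from \cite{Li1}:
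\[
f=\sum_e\sum_\rho\lambda_\rho^2\big(\|Y_{e,\rho}\|^2-K_\rho\big),
\]
where $Y_{e,\rho}$ is the $\rho$-block of $Y_e$. Its mean is $0$ under $\QQ$. Under $\PP$ its mean is $(n-1)\Lambda_2/2$, whatever the signal. Its variance is at most $\binom n2(2+4/n)\Lambda_2$ under both laws.

(d) In complex notation, we observe $y_{e,\ell}=ah_e^\ell+w_{e,\ell}$, with $a=\lambda/\sqrt n$ and independent standard complex Gaussians $w_{e,\ell}$. Let $\mathcal T=\{(i,j):1\le i<j,\ i+j\le L\}$, so that $|\mathcal T|=\Theta(L^2)$. Take the real part of the bispectrum statistic
\[
f=\sum_ef_e,\qquad f_e=\sum_{(i,j)\in\mathcal T}y_{e,i}\,y_{e,j}\,\overline{y_{e,i+j}}.
\]

Under $\widetilde\PP$, the variables $y_{e,\ell}$ on any two given pairs are independent and rotation invariant. All terms of $f$ are then centered and orthogonal, so $\E f=0$ and $\E|f|^2=O(n^2L^2)$.

Under $\PP$, condition on the signal and write $w_{e,\ell}=h_e^\ell w'_{e,\ell}$. The phases cancel. The $f_e$ are therefore independent copies of $\sum_{\mathcal T}(a+w_i)(a+w_j)(a+\overline{w_{i+j}})$, which has mean $a^3|\mathcal T|$. Distinct monomials in its expansion are orthonormal. Each cubic or quadratic monomial arises from one element of $\mathcal T$. Each of the at most $2L$ linear monomials arises from at most $L$ elements. Hence $\operatorname{Var}f_e=O(L^2+a^4L^3)$.

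Altogether, $(\E_\PP f)^2=\Theta(nL^4)$, while both variances are $O(n^2L^2+L^3)$. The ratio diverges when $L=\omega(\sqrt n)$.
\end{proof}

\end{document}
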